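\documentclass{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\comp}{\operatorname{comp}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Complex}{\mathbb{C}}
\newcommand{\Sph}{S^{d-1}}
\newcommand{\cK}{\mathcal{K}}

\title[The resonance counting function]
{The Resonance Counting Function for Schr\"odinger Operators:
Open Sets of Potentials with Maximal Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the optimal lower bound $N_V(r)\geq cr^d$, for all large $r$, on the
resonance counting function in odd dimensions for explicit open sets of
real-valued, and of complex-valued, bounded compactly supported potentials.
No smoothness, symmetry or convexity is assumed, and only an outer layer of
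the potential is constrained.
\end{abstract}
\maketitle

\section{Introduction}

In this note we give two explicit conditions on a potential, each of which
forces the resonance counting function to grow at the optimal rate.
Let $d\geq3$ be odd and let $V\in L^\infty_{\comp}(\Real^d;\Complex)$.
The resolvent $R_V(\lambda)=(-\Delta+V-\lambda^2)^{-1}$, defined for
$\Im\lambda$ large, continues meromorphically to $\Complex$ as an operator
from $L^2_{\comp}$ to $L^2_{\rm loc}$. Its poles are the {\it resonances}.
We write $N_V(r)$ for the number of resonances of modulus less than $r$,
counted with multiplicity.

Zworski \cite{Z1} proved that $N_V(r)\leq C(1+r^d)$. The matching bound
\begin{equation}\label{conj}
N_V(r)\geq c\,r^d\quad\text{for all large } r
\end{equation}
has been conjectured for every real $V\neq0$; see \cite{Z4}.
Such a potential has at least one resonance \cite{SZ}, and if it is smooth
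then $\limsup N_V(r)/r>0$ \cite{SB}. For potentials of one sign that are
bounded away from zero on a ball, Lax and Phillips \cite{LP} and Vasy
\cite{Va} found $cr^{d-1}$ resonances on the imaginary axis. The bound
(\ref{conj}) holds for radial potentials with a jump at the edge of the
support \cite{Z2}. It fails for some complex potentials, which have no
resonances at all \cite{C2}.

The other known results are generic. Building on \cite{C1}, Christiansen and
Hislop \cite{CH} showed that $\limsup\log N_V(r)/\log r=d$ on a dense
$G_\delta$ subset of $L^\infty(K)$, for any compact $K$ with nonempty
interior. When $K$ is a ball, the optimal constant is attained generically
as well \cite{C3,DV,Cu}. These theorems do not say which potentials are the
good ones. We know of no result in the literature that gives (\ref{conj}), or
even order of growth $d$, on an open set of potentials.

For $V\neq0$, let $m$ be the measure of $\{V\neq0\}$ and let $D$ be the
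diameter of the support of $V$. We shall prove (\ref{conj}) in the form
\begin{equation}\label{main}
\liminf_{r\to\infty}\frac{N_V(r)}{r^d}\geq c_d\,m\Big(\frac{m}{D^d}\Big)^{d+1},
\qquad
\limsup_{r\to\infty}\frac{N_V(r)}{r^d}\geq c_d\,m .
\end{equation}
Here and below, $c_d$ and $C_d$ are positive constants that depend only on
$d$.

Given a cone $\Sigma\subset\Complex$ containing $0$, we say that $V\neq0$
has its {\it outer layer in $\Sigma$} if there are a real-valued
$\chi\in C_c^\infty(\Real^d)$ and a constant $C$ such that, almost everywhere,
\begin{equation}\label{layer}
|\nabla\chi|^2\leq C|V|,\qquad V(x)\in\Sigma\ \text{ whenever }\chi(x)\neq1 .
\end{equation}
Every nonzero $\Sigma$-valued potential has this property, with $\chi=0$.
So does a potential that is arbitrary on a bounded open set $G$, is
$\Sigma$-valued outside $G$, and is bounded away from zero near $\partial G$.
Our first theorem verifies the conjecture for a positive and a negative
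potential, of any shapes, placed far enough apart.

\begin{thm}\label{thm:real}
Let $d\geq3$ be odd. Let $V_+$ and $V_-$ be bounded potentials supported in
$\overline{B(0,R)}$, each nonzero on a set of measure at least
$\theta|B(0,R)|$, where $0<\theta\leq1$. Suppose that $V_+$ has its outer
layer in $[0,\infty)$ and $V_-$ has its outer layer in $(-\infty,0]$.
If $|y|\geq R(2/\theta)^{C_d}$, then $V(x)=V_+(x)+V_-(x-y)$ satisfies
{\rm(\ref{main})}.
\end{thm}

The second theorem concerns absorbing potentials, and has no geometric
hypothesis.

\begin{thm}\label{thm:abs}
Let $d\geq3$ be odd and let $V\in L^\infty_{\comp}(\Real^d;\Complex)$.
Suppose that $V$ or $-V$ has its outer layer in
$\{z:\ |\Re z|\leq\gamma\Im z\}$ for some $\gamma>0$.
Then $V$ satisfies {\rm(\ref{main})}.
\end{thm}

Both theorems give open sets. Let $K_\pm$ be compact sets of positive measure
and let $K=K_+\cup(K_-+y)$ with $|y|$ large. Theorem \ref{thm:real} covers
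the open subset of $L^\infty(K;\Real)$ on which $V$ is positive on $K_+$,
negative on $K_-+y$, and bounded away from zero. For any compact $K$ of
positive measure, Theorem \ref{thm:abs} covers the open subset of
$L^\infty(K;\Complex)$ on which $\operatorname{ess\,inf}_K\Im V>0$.
The closure of this set contains every real potential on $K$.

Theorem \ref{thm:real} also replaces a generic perturbation by a single
explicit one. Given $R$, choose $0\leq W_0\in C_c^\infty(\Real^d)$ equal to
one on $B(0,R+1)$, and put $W=W_0-W_0(\cdot-y)$ with $|y|$ large.
Then $U+gW$ satisfies (\ref{conj}) for {\it every} $U\in L^\infty(B(0,R))$
and {\it every} real $g\neq0$.

We deduce both theorems from a criterion that is valid for all potentials.
For $\tau>0$, let
$$M_V(\tau)=\big\|\,|V|^{1/2}R_V(-i\tau)|V|^{1/2}\big\|_{L^2\to L^2},$$
with the value $+\infty$ at a pole.

\begin{thm}\label{thm:crit}
Let $d\geq3$ be odd and let $0\neq V\in L^\infty_{\comp}(\Real^d;\Complex)$.
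If $\log^+M_V(\tau)=o(\tau)$ as $\tau\to\infty$, then $V$ satisfies
{\rm(\ref{main})}. If this holds along some sequence $\tau_k\to\infty$, then
the second inequality in {\rm(\ref{main})} holds.
\end{thm}

Christiansen and Hislop \cite{CH} asked for a real potential $V\neq0$ with
order of growth less than $d$. We do not settle whether one exists.
By Theorem \ref{thm:crit}, such a potential must satisfy
$M_V(\tau)\geq e^{c\tau}$ for {\it all} large $\tau$, whereas we shall see
that $M_V(\tau)$ stays bounded in Theorems \ref{thm:real} and \ref{thm:abs}.

The use of self-adjointness on the imaginary axis goes back to \cite{LP,Va}.
In even dimensions, Christiansen \cite{C4} obtained maximal order of growth
for potentials of one sign from the fact that, on that axis, a self-adjoint
operator appears with an imaginary coefficient. The last step in the proof of
Theorem \ref{thm:abs} is an odd-dimensional counterpart of her idea.
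In Theorem \ref{thm:real}, the skew-adjoint operator is instead the
interaction between the two pieces of opposite sign. The new estimates are
Lemmas \ref{l:volume} and \ref{l:far}.

\section{Proof of Theorem \ref{thm:crit}}

Constants denoted by $C$ or $c$ may depend on the potential and on the sets
involved, but not on $\lambda$, $\tau$ or $r$. Put $E=\{V\neq0\}$,
$v=|V|^{1/2}$, and $\sigma=V/|V|$ on $E$. We work with operators on $L^2(E)$,
and write $\mu_1\geq\mu_2\geq\dots$ for singular values. The resolvent
identity gives
\begin{equation}\label{Q}
Q(\lambda)\equiv I+\sigma vR_0(\lambda)v,\qquad
Q(\lambda)^{-1}=I-\sigma vR_V(\lambda)v .
\end{equation}
We use two facts about the free resolvent \cite[Section 3.1]{DZ}.
In any half-plane $\Im\lambda\geq-a$ we have
$\|vR_0(\lambda)v\|\leq C/|\lambda|$. The operator
$\cK(\lambda)=R_0(-\lambda)-R_0(\lambda)$ has kernel
\begin{equation}\label{kernel}
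-\frac{i}{2}\,\frac{\lambda^{d-2}}{(2\pi)^{d-1}}
\int_{\Sph}e^{i\lambda(x-x')\cdot\omega}\,d\omega .
\end{equation}

Fix $r_0$ large and let $\Omega=\{\Im\lambda\geq-1,\ |\lambda|\geq r_0\}$.
For $\lambda\in\Omega$ we set
$$\Theta(\lambda)=Q(\lambda)^{-1}\sigma=\sigma+O(|\lambda|^{-1}),\qquad
\kappa(\lambda)=v\cK(\lambda)v .$$
We may assume that $Q$, $\Theta$ and their inverses have norm at most $2$ on
$\Omega$. Define
$$A(\lambda)=Q(\lambda)^{-1}Q(-\lambda)=I+\Theta(\lambda)\kappa(\lambda),
\qquad s(\lambda)=\det A(\lambda).$$
Since $v\Theta v=V-VR_VV$, cyclicity of the determinant shows that $s$ is the
determinant of the scattering matrix. It is holomorphic on $\Omega$.
In any horizontal strip $\|\kappa(\lambda)\|\leq C/|\lambda|$, so $s$ has
finitely many zeros there. Its zeros with large imaginary part are the
negatives of resonances, with the same multiplicities; see
\cite[Section 2]{CH} and \cite[Section 3]{Z3}. Thus the number $n(r)$ of
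zeros of $s$ in $\Omega$ with $|\lambda|<r$ satisfies
\begin{equation}\label{nN}
n(r)\leq N_V(r)+C .
\end{equation}

The upper bounds that we need are of a standard type, cf.\ \cite{Z1}.

\begin{lemma}\label{l:upper}
For large $\lambda\in\Omega$,
$$\sum_j\min\big(1,\mu_j(\kappa(\lambda))\big)\leq C|\lambda|^{d-1},\qquad
\log|s(\lambda)|\leq C_d(D|\lambda|)^d .$$
If in addition $|\Im\lambda|\leq1$, then
$\big|\log|s(\lambda)|\big|\leq C|\lambda|^{d-2}$.
\end{lemma}
\begin{proof}
After a translation, $E\subset\overline{B(0,D)}$, so
$\|\kappa\|\leq e^{3D|\lambda|}$ for large $|\lambda|$. In (\ref{kernel}),
replace $e^{i\lambda x\cdot\omega}$ by its Taylor polynomial of degree
$k\geq e^3D|\lambda|$. Polynomials of degree at most $k$, restricted to
$\Sph$, span a space of dimension at most $C_dk^{d-1}$. Hence, for
$j>C_dk^{d-1}$,
$$\mu_j(\kappa)\leq C|\lambda|^{d-2}e^{D|\lambda|}
\big(eD|\lambda|/k\big)^k\leq e^{-k}.$$
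This gives the first bound. The second follows from
$|s|\leq\prod_j(1+2\mu_j(\kappa))$. If $|\Im\lambda|\leq1$, then
$\|\kappa\|\leq C/|\lambda|$, so the trace norm of $\Theta\kappa$ is
$O(|\lambda|^{d-2})$ and the last bound follows.
\end{proof}

From now on $\cK$, $\kappa$, $\Theta$ and $A$ are evaluated at
$\lambda=i\tau$, with $\tau$ large. Because $d$ is odd, the kernel
(\ref{kernel}) is then real and symmetric, so $\kappa$ is self-adjoint.
For compactly supported $\phi$, write
$\hat\phi(\omega)=\int e^{\tau x\cdot\omega}\phi(x)\,dx$. With a real
constant $b_d\neq0$,
\begin{equation}\label{pair}
\cK\phi(x)=b_d\tau^{d-2}\!\int_{\Sph}e^{\tau x\cdot\omega}\hat\phi(-\omega)\,d\omega,
\quad
\int\psi\,\cK\phi\,dx=b_d\tau^{d-2}\!\int_{\Sph}\hat\psi(\omega)\hat\phi(-\omega)\,d\omega .
\end{equation}

We next record two inequalities for a polynomial
$q=\sum q_\alpha(x-x_0)^\alpha$ of degree at most $k$, where $k\geq1$.
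Let $B=B(x_0,a)$, and let $F\subset B$ be measurable with $|F|\geq\theta|B|$.
The Remez inequality of Brudnyi and Ganzburg \cite{BG} states that
$\sup_B|q|\leq(4d/\theta)^k\sup_F|q|$. Apply it to the subset of $F$ where
$|q|^2\leq2|F|^{-1}\|q\|_{L^2(F)}^2$, which has measure at least $|F|/2$.
Since $\sum|q_\alpha|a^{|\alpha|}\leq C_d^k\sup_B|q|$, we obtain
\begin{equation}\label{remez}
\sum_\alpha|q_\alpha|a^{|\alpha|}\leq(C_d/\theta)^k|F|^{-1/2}\|q\|_{L^2(F)} .
\end{equation}
For a unit vector $e$, we also have
\begin{equation}\label{cap}
\sup_{\Sph}|q|^2\leq C_d^k\int_{\omega\cdot e\geq1/2}|q(\omega)|^2\,d\omega .
\end{equation}
Indeed, in stereographic coordinates $t\in\Real^{d-1}$ centered at $e$, the
function $(1+|t|^2)^kq(\omega(t))$ is a polynomial of degree at most $2k$,
and (\ref{remez}) bounds its coefficients by its $L^2$ norm on the cap.

For $0<\theta\leq1$ put
$$\Lambda=\Lambda(\theta)=\Lambda_d+\log(1/\theta).$$
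We take $\Lambda_d$ so large that $e^{\Lambda}\geq100\Lambda$, and that
$e^{\Lambda_d}$ exceeds the constants in (\ref{remez}), (\ref{cap}) and the
next proof. The following lemma produces a source with prescribed
$\hat\phi$ on an arbitrary set of positive measure.

\begin{lemma}\label{l:source}
Let $F\subset B(x_0,a)$ have measure at least $\theta|B(x_0,a)|$, and let
$k\geq e^\Lambda a\tau$ be an integer. Let $f$ be entire on $\Complex^d$,
with $|\partial^\alpha f(0)|\leq M(a\tau)^{|\alpha|}$ for all $\alpha$.
Then there is $\phi\in L^2(F)$, depending linearly on $f$, such that
$$\|\phi\|\leq M|F|^{-1/2}e^{\Lambda k},\qquad
\sup_{\omega\in\Sph}\big|e^{-\tau x_0\cdot\omega}\hat\phi(\omega)-f(\omega)\big|
\leq M\big(e^\Lambda a\tau/k\big)^k .$$
The last bound also holds for $\sup_{\Sph}|f-f_k|$, where $f_k$ is the Taylor
polynomial of $f$ of degree $k$.
\end{lemma}
\begin{proof}
Give the polynomials of degree at most $k$ the norm of $L^2(F)$.
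By (\ref{remez}), the functional
$q\mapsto\sum q_\alpha\tau^{-|\alpha|}\partial^\alpha f(0)$ has norm at most
$M|F|^{-1/2}(C_d/\theta)^k$. Represent it as $\int_Fq\phi$, where $\phi$ is
the restriction to $F$ of a polynomial of degree at most $k$. Then
$e^{-\tau x_0\cdot\omega}\hat\phi(\omega)$ has Taylor polynomial $f_k$, and
its derivatives at $0$ are bounded by $\|\phi\|_{L^1}(a\tau)^{|\alpha|}$,
with $\|\phi\|_{L^1}\leq M(C_d/\theta)^k$. Both Taylor remainders are now
estimated by
$\sum_{j>k}(\sqrt d\,a\tau)^j/j!\leq(e\sqrt d\,a\tau/k)^k$.
\end{proof}

\begin{lemma}\label{l:volume}
For large $\tau$, $\ \sum_j\log^+\mu_j(\kappa)\geq c_d\,m\,\tau^d$.
\end{lemma}
\begin{proof}
Choose $\eta>0$ so that $F=\{|V|\geq\eta\}$ has measure at least $m/2$.
Then $\mu_j(\kappa)\geq\eta\,\mu_j(1_F\cK1_F)$.

We first find two separated pieces of $F$. Let $L_1$ be the infimum of the
radii of balls containing at least half of the measure of $F$, so that
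$L_1\geq c_dm^{1/d}$. By covering such a ball with smaller ones, we find
$x_0$ such that $F_-=F\cap B(x_0,L_1/4)$ has measure at least $c_dm$.
More than half of $F$ lies outside $B(x_0,L_1/2)$. So for some $j\geq0$ and
$L=2^jL_1$, the set $F_+=F\cap\{L/2\leq|x-x_0|<L\}$ has measure at least
$2^{-j-2}|F|$. The sets $F_\pm$ lie in $B(x_0,L)$, at distance at least $L/4$
from each other, and $|F_\pm|\geq c_d(m/L^d)^2L^d$.

Put $\theta=c_d(m/L^d)^2\leq1$ with $c_d$ small, and $a=Le^{-600\Lambda}$.
The set $B(x_0,L)$ is covered by $C_d(L/a)^d$ balls of radius $a$. Hence
there are points $x_\pm$ with
$$|F\cap B(x_\pm,a)|\geq\theta|B(x_\pm,a)|,\qquad
L/5\leq|x_+-x_-|\leq3L .$$

Let $l=\lfloor L\tau/(10^5\Lambda)\rfloor$ and
$k=\lceil L\tau/(100\Lambda)\rceil$. Let $p$ be a harmonic polynomial of
degree at most $l$ with $\sup_{\Sph}|p|=1$. By the maximum principle and
(\ref{remez}), $|\partial^\alpha p(0)|\leq e^{\Lambda l}l^{|\alpha|}$.
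As $l\leq e^{600\Lambda}a\tau$, the hypothesis of Lemma \ref{l:source} holds
for $p$ with $M=e^{601\Lambda l}\leq e^{L\tau/100}$. Also
$(e^\Lambda a\tau/k)^k\leq e^{-598\Lambda k}$. We apply that lemma to
$p(-\omega)$ on $F\cap B(x_-,a)$, and to $\overline{p(\bar\omega)}$ on
$F\cap B(x_+,a)$. It gives $\phi,\psi\in L^2(F)$, with $\phi$ linear in $p$,
such that $\|\phi\|,\|\psi\|\leq Ce^{L\tau/50}$ and, on $\Sph$,
$$\hat\phi(-\omega)=e^{-\tau x_-\cdot\omega}\big(p+O(e^{-5L\tau})\big),\qquad
\hat\psi(\omega)=e^{\tau x_+\cdot\omega}\big(\bar p+O(e^{-5L\tau})\big).$$
By (\ref{pair}), and by (\ref{cap}) with $e$ parallel to $x_+-x_-$,
$$\Big|\int\psi\,\cK\phi\Big|
\geq c\int_{\Sph}e^{\tau(x_+-x_-)\cdot\omega}|p|^2\,d\omega-e^{-L\tau}
\geq e^{L\tau/11}$$
for large $\tau$. In particular $\phi\neq0$. Since $1/11-2/50>1/20$, we get
$\|1_F\cK\phi\|\geq e^{L\tau/20}\|\phi\|$ on a space of dimension at least
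$c_dl^{d-1}$. The min-max principle now gives
$$\sum_j\log^+\mu_j(\kappa)\geq c_d\,L^d\Lambda^{1-d}\tau^d .$$
Finally $L^d\Lambda^{1-d}\geq c_dm$, because $L^d/m\geq c_d$ and $\Lambda$
grows only logarithmically in $L^d/m$.
\end{proof}

Large singular values make the determinant large, unless $A$ is nearly
singular. Let $\beta(\tau)=\|A^{-1}\|$. Then $\beta\geq1$, since $A-I$ is
compact, and (\ref{Q}) gives
\begin{equation}\label{betaM}
\beta(\tau)\leq2+2M_V(\tau),\qquad M_V(\tau)\leq1+2\beta(\tau).
\end{equation}

\begin{lemma}\label{l:det}
If $\tau$ is large and $\beta(\tau)<\infty$, then
$$\log|s(i\tau)|\geq c_d\,m\,\tau^d-C\tau^{d-1}\log\big(5\beta(\tau)\big).$$
\end{lemma}
\begin{proof}
Let $Z=A(I+\kappa^2)^{-1/2}$, so that
$|s(i\tau)|^2=\det(Z^*Z)\det(I+\kappa^2)$. From
$$Z-I=\big((I+\kappa^2)^{-1/2}-I\big)+\Theta\kappa(I+\kappa^2)^{-1/2}$$
and Lemma \ref{l:upper}, we have $\|Z\|\leq3$, and $Z^*Z-I$ has trace norm
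$O(\tau^{d-1})$. Since $\kappa=\Theta^{-1}(A-I)$,
$$\|(I+\kappa^2)^{1/2}\phi\|\leq\|\phi\|+\|\kappa\phi\|
\leq3\|\phi\|+2\|A\phi\|\leq5\beta\|A\phi\| .$$
Hence $Z^*Z\geq(5\beta)^{-2}$. For $x\geq(5\beta)^{-2}$ we have
$\log x\geq-3|x-1|\log(5\beta)$, and therefore
$\log\det(Z^*Z)\geq-C\tau^{d-1}\log(5\beta)$.
Lemma \ref{l:volume} bounds $\det(I+\kappa^2)$ from below.
\end{proof}

It remains to pass from the size of $s$ to the number of its zeros.
Choose a smooth $\zeta:\Complex\to[0,1]$ that vanishes for $|\lambda|\leq r_0$
and for $\Im\lambda\leq-1/2$. We require that for large $|\lambda|$ it depend
only on $\Im\lambda$ and equal one when $\Im\lambda\geq0$. We also require
that $s\neq0$ on the support of $\nabla\zeta$, and that $\zeta$ take only the
values $0$ and $1$ at the zeros of $s$. Put
$$u=\zeta\log|s|,\qquad h(r)=\max_{|\lambda|\leq r}u(\lambda)\geq0 .$$
By Lemma \ref{l:upper} and the interior estimates for harmonic functions,
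$$\Delta u=2\pi\sum_j\delta_{z_j}+g .$$
Here the $z_j$ are zeros of $s$ with $\Im z_j\geq0$, and $g$ is a smooth
function supported in a horizontal strip, with
$|g|\leq C(1+|\lambda|)^{d-2}$.

\begin{lemma}\label{l:count}
For fixed $0<t\leq1/4$ and large $r$,
$$h(tr)\leq C_d\big(n(r)\log(1/t)+t^{d+1}h(r)\big)+O(r^{d-1}).$$
\end{lemma}
\begin{proof}
In the disc $|\lambda|<r$, write $u=u_0+u_1+u_2$. Here $u_0$ is harmonic,
$$u_1(\lambda)=\sum_{|z_j|<r}
\log\Big|\frac{r(\lambda-z_j)}{r^2-\bar z_j\lambda}\Big|\leq0,$$
and $u_2=O(r^{d-1})$ is the Green potential of $g$. In the rest of the proof
we omit errors that are $O(r^{d-1})$. The maximum principle gives
$u_0\leq h(r)$. Where $\Im\lambda\leq-tr/2$ we have $u=0$, and each quotient
in $u_1$ has modulus at least $t/4$. Thus
\begin{equation}\label{lowerhalf}
0\leq u_0\leq n(r)\log(4/t)\quad\text{if }\Im\lambda\leq-tr/2 .
\end{equation}
Harnack's inequality for $h(r)-u_0$ now gives $|u_0|\leq Ch(r)$ for
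$|\lambda|\leq3r/4$, with an absolute constant. So on $|\lambda|\leq2tr$, the
function $u_0$ differs from its Taylor polynomial $P$ of degree $d$ by at most
$C_dt^{d+1}h(r)$. By (\ref{lowerhalf}),
$$|P|\leq n(r)\log(4/t)+C_dt^{d+1}h(r)\quad\text{for }|\lambda+itr|\leq tr/2 .$$
All norms on polynomials of degree $d$ in $(\Re\lambda,\Im\lambda)/tr$ are
equivalent. Hence the same bound, multiplied by $C_d$, holds for
$|\lambda|\leq tr$. Since $u\leq u_0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Let $H=\limsup r^{-d}h(r)$, so that $H\leq C_dD^d$ by Lemma \ref{l:upper}.
Suppose that $\log^+M_V(\tau)=o(\tau)$ along a sequence. By (\ref{betaM}) and
Lemma \ref{l:det}, $h(\tau)\geq c_dm\tau^d$ along that sequence, and so
$H\geq c_dm$. Lemma \ref{l:count} gives
$$t^dH\leq C_d\log(1/t)\limsup_{r\to\infty}\frac{n(r)}{r^d}+C_dt^{d+1}H .$$
Taking $t$ small, depending only on $d$, we absorb the last term.
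With (\ref{nN}), this proves the second inequality in (\ref{main}).

If $\log^+M_V(\tau)=o(\tau)$ as $\tau\to\infty$, then
$h(tr)\geq c_dm(tr)^d$ for all large $r$. Lemma \ref{l:count} then gives
$$c_dm\,t^d\leq C_d\log(1/t)\liminf_{r\to\infty}\frac{n(r)}{r^d}
+C_dt^{d+1}D^d .$$
We take $t$ to be a small multiple of $m/D^d$, absorb the last term, and use
$\log(1/t)\leq1/t$. This proves the first inequality.
\end{proof}

\section{Proofs of Theorems \ref{thm:real} and \ref{thm:abs}}

By Theorem \ref{thm:crit} and (\ref{betaM}), it is enough to prove that
\begin{equation}\label{goal}
\|A\phi\|\geq c\|\phi\|\quad\text{for all }\phi\in L^2(E)
\text{ and all large }\tau .
\end{equation}
Indeed, $A-I$ is compact, so (\ref{goal}) implies that $\beta(\tau)$ is
bounded.

By (\ref{pair}), $\kappa\phi=vw$, where $w=\cK(v\phi)$ is a smooth solution of
$(-\Delta+\tau^2)w=0$ on all of $\Real^d$. For real $\chi\in C_c^\infty$,
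integration by parts gives
$$\int|\nabla(\chi w)|^2+\tau^2\int\chi^2|w|^2=\int|\nabla\chi|^2|w|^2 .$$
So if $|\nabla\chi|^2\leq C|V|$, then
\begin{equation}\label{inner}
\|\kappa\phi\|_{L^2(\{\chi=1\})}\leq C\tau^{-1}\|\kappa\phi\| .
\end{equation}
This is why only the outer layer matters.

\begin{proof}[Proof of Theorem \ref{thm:abs}]
By hypothesis, $\Im\sigma\geq c$ on $E\cap\{\chi\neq1\}$, or else
$\Im\sigma\leq-c$ there. The number $\langle\phi,\kappa\phi\rangle$ is real.
Using $\Theta=\sigma+O(\tau^{-1})$ and (\ref{inner}), we find
$$\|A\phi\|\,\|\kappa\phi\|\geq|\Im\langle A\phi,\kappa\phi\rangle|
=|\Im\langle\Theta\kappa\phi,\kappa\phi\rangle|
\geq(c-C\tau^{-1})\|\kappa\phi\|^2 .$$
Thus $\|\kappa\phi\|\leq C\|A\phi\|$ for large $\tau$. Since
$\|\phi\|\leq\|A\phi\|+2\|\kappa\phi\|$, we obtain (\ref{goal}).
\end{proof}

For real potentials we need one more estimate. It says that the field of a
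source near its own support is controlled by its field on any distant set of
positive measure.

\begin{lemma}\label{l:far}
Let $F\subset B(y,R)$ have measure at least $\theta|B(y,R)|$, and suppose
that $|y|\geq Re^{62\Lambda(\theta)}$. Then for large $\tau$ and all
$\phi\in L^2(B(0,R))$,
$$\|\cK\phi\|_{L^2(B(0,R))}\leq
e^{-R\tau}\big(\|\cK\phi\|_{L^2(F)}+\|\phi\|\big).$$
\end{lemma}
\begin{proof}
Put $L=|y|$, $k=\lceil L\tau/(20\Lambda)\rceil$ and
$f(\omega)=\hat\phi(-\omega)$. Then
$$|\partial^\alpha f(0)|\leq C\|\phi\|(R\tau)^{|\alpha|},\qquad
(e^\Lambda R\tau/k)^k\leq e^{-60\Lambda k}\leq e^{-3L\tau}.$$
Lemma \ref{l:source}, applied to $\overline{f(\bar\omega)}$, gives
$\psi\in L^2(F)$ with $\|\psi\|\leq Ce^{L\tau/20}\|\phi\|$ and
$$\hat\psi(\omega)=e^{\tau y\cdot\omega}
\big(\overline{f(\omega)}+O(e^{-3L\tau}\|\phi\|)\big),\qquad\omega\in\Sph .$$
We insert this in (\ref{pair}). The main term has an integrand of one sign,
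and $|f|\leq Ce^{R\tau}\|\phi\|$ on $\Sph$. Therefore
\begin{align*}
e^{L\tau/2}\int_{\omega\cdot y\geq L/2}|f|^2\,d\omega
&\leq\int_{\Sph}e^{\tau y\cdot\omega}|f|^2\,d\omega\\
&\leq Ce^{L\tau/20}\|\phi\|\,\|\cK\phi\|_{L^2(F)}+C\|\phi\|^2 .
\end{align*}
By Lemma \ref{l:source}, $|f-f_k|\leq Ce^{-3L\tau}\|\phi\|$ on $\Sph$.
Applying (\ref{cap}) to $f_k$, we get
$$\sup_{\Sph}|f|^2\leq Ce^{L\tau/20}\int_{\omega\cdot y\geq L/2}|f|^2\,d\omega
+Ce^{-5L\tau}\|\phi\|^2 .$$
These two inequalities give
$$\sup_{\Sph}|f|\leq Ce^{-L\tau/5}\big(\|\cK\phi\|_{L^2(F)}+\|\phi\|\big).$$
By (\ref{pair}), $|\cK\phi|\leq C\tau^{d-2}e^{R\tau}\sup_{\Sph}|f|$ on
$B(0,R)$. As $L\geq15R$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Let $E_+=\{V_+\neq0\}$ and $E_-=\{V_-\neq0\}+y$. Then
$L^2(E)=L^2(E_+)\oplus L^2(E_-)$. Let $\varepsilon=\pm1$ on $E_\pm$, and write
$\kappa=\kappa'+\kappa''$, where $\kappa'$ is the diagonal part and
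$\kappa''$ is the off-diagonal part for this decomposition.

Choose $\eta>0$ so that each set $F_\pm=E_\pm\cap\{|V|\geq\eta\}$ has measure
at least $\frac\theta2|B(0,R)|$. If the constant $C_d$ in the theorem is
large enough, then $|y|\geq Re^{62\Lambda(\theta/2)}$. We apply Lemma
\ref{l:far}, after a translation if necessary, to the source $v\phi1_{E_\pm}$
and the set $F_\mp$. Since $v$ is bounded, and $v\geq\eta^{1/2}$ on $F_\mp$,
this gives
\begin{equation}\label{diag}
\|\kappa'\phi\|\leq Ce^{-R\tau}\big(\|\kappa''\phi\|+\|\phi\|\big).
\end{equation}
Next, $\sigma=\varepsilon$ except where one of the two cutoffs in
(\ref{layer}) equals one. So (\ref{inner}) and
$\Theta=\sigma+O(\tau^{-1})$ give
$\|(\Theta-\varepsilon)\kappa\phi\|\leq C\tau^{-1}\|\kappa\phi\|$.
Together with (\ref{diag}), this shows that
$$\|A\phi-(\phi+\varepsilon\kappa''\phi)\|
\leq C\tau^{-1}\big(\|\kappa''\phi\|+\|\phi\|\big).$$
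The operator $\kappa''$ is self-adjoint and anticommutes with $\varepsilon$.
Hence $\varepsilon\kappa''$ is skew-adjoint, and
$$\|\phi+\varepsilon\kappa''\phi\|^2=\|\phi\|^2+\|\kappa''\phi\|^2 .$$
It follows that $\|A\phi\|\geq\frac12\|\phi\|$ for large $\tau$, which is
(\ref{goal}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} Yu.\ A.\ Brudnyi and M.\ I.\ Ganzburg,
{\it On an extremal problem for polynomials in $n$ variables},
Izv.\ Akad.\ Nauk SSSR Ser.\ Mat.\ {\bf 37} (1973), 344--355.

\bibitem{C1} T.\ Christiansen,
{\it Several complex variables and the distribution of resonances in potential
scattering}, Comm.\ Math.\ Phys.\ {\bf 259} (2005), 711--728.

\bibitem{C2} T.\ Christiansen,
{\it Schr\"odinger operators with complex-valued potentials and no
resonances}, Duke Math.\ J.\ {\bf 133} (2006), 313--323.

\bibitem{C3} T.\ J.\ Christiansen,
{\it Schr\"odinger operators and the distribution of resonances in sectors},
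Anal.\ PDE {\bf 5} (2012), 961--982.

\bibitem{C4} T.\ J.\ Christiansen,
{\it Lower bounds for resonance counting functions for Schr\"odinger operators
with fixed sign potentials in even dimensions}, arXiv:1309.0754.

\bibitem{CH} T.\ Christiansen and P.\ D.\ Hislop,
{\it The resonance counting function for Schr\"odinger operators with generic
potentials}, Math.\ Res.\ Lett.\ {\bf 12} (2005), 821--826.

\bibitem{Cu} T.\ Cunningham,
{\it Schr\"odinger operators with generic potentials achieve maximal resonance
density}, arXiv:2606.09358.

\bibitem{DV} T.-C.\ Dinh and D.-V.\ Vu,
{\it Asymptotic number of scattering resonances for generic Schr\"odinger
operators}, Comm.\ Math.\ Phys.\ {\bf 326} (2014), 185--208.

\bibitem{DZ} S.\ Dyatlov and M.\ Zworski,
{\it Mathematical theory of scattering resonances},
Graduate Studies in Mathematics 200, Amer.\ Math.\ Soc., 2019.

\bibitem{LP} P.\ D.\ Lax and R.\ S.\ Phillips,
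{\it Decaying modes for the wave equation in the exterior of an obstacle},
Comm.\ Pure Appl.\ Math.\ {\bf 22} (1969), 737--787.

\bibitem{SB} A.\ S\'a Barreto,
{\it Remarks on the distribution of resonances in odd dimensional Euclidean
scattering}, Asymptot.\ Anal.\ {\bf 27} (2001), 161--170.

\bibitem{SZ} H.\ Smith and M.\ Zworski,
{\it Heat traces and existence of scattering resonances for bounded
potentials}, Ann.\ Inst.\ Fourier {\bf 66} (2016), 455--475.

\bibitem{Va} A.\ Vasy,
{\it Scattering poles for negative potentials},
Comm.\ Partial Differential Equations {\bf 22} (1997), 185--194.

\bibitem{Z1} M.\ Zworski,
{\it Sharp polynomial bounds on the number of scattering poles},
Duke Math.\ J.\ {\bf 59} (1989), 311--323.

\bibitem{Z2} M.\ Zworski,
{\it Sharp polynomial bounds on the number of scattering poles of radial
potentials}, J.\ Funct.\ Anal.\ {\bf 82} (1989), 370--403.

\bibitem{Z3} M.\ Zworski,
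{\it Poisson formulae for resonances}, S\'eminaire sur les \'Equations aux
D\'eriv\'ees Partielles 1996--1997, Exp.\ XIII, \'Ecole Polytechnique.

\bibitem{Z4} M.\ Zworski,
{\it Mathematical study of scattering resonances},
Bull.\ Math.\ Sci.\ {\bf 7} (2017), 1--85.

\end{thebibliography}
\end{document}
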